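# A short proof of ℓ_p sensitivity sampling, without chaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodruff and Yasuda proved that sampling the rows of a matrix by their $\ell_p$ sensitivities gives a subspace embedding with about $\varepsilon^{-2}\mathfrak S^{2/p}$ rows for $1\le p<2$, and about $\varepsilon^{-2}\mathfrak S^{2-2/p}$ rows for $p>2$. Here $\mathfrak S$ is the total sensitivity. We give one short, self-contained proof for all $p$, with explicit constants and no dependence on the number of input rows. The key observation is that adding small noise inside the layer-cake formula for $|a|^p$ only multiplies the result by a constant. The rest uses the inequalities of Hölder, Jensen and Markov, and basic facts about Gaussian and Poisson variables.

## 1. The theorem and earlier proofs

Let $1\le p<\infty$, and let $A\in\mathbb R^{n\times d}$ be nonzero, with rows $a_i$. Its sensitivities and total sensitivity are
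$$
\sigma_i=\sup_{Ax\ne0}\frac{|a_i^\top x|^p}{\|Ax\|_p^p},\qquad \mathfrak S=\sum_i\sigma_i\ \ge 1 .
$$
Keep each row $i$ independently with probability $q_i\in(0,1]$, and let $\xi_i$ be the indicator that it is kept. The sample is an *$\varepsilon$-embedding* if
$$
\Big|\sum_i\frac{\xi_i}{q_i}|a_i^\top x|^p-\|Ax\|_p^p\Big|\le\varepsilon\|Ax\|_p^p\qquad\text{for all }x\in\mathbb R^d .
$$

**Theorem 1.** *Let $0<\varepsilon,\delta<1$ and*
$$
K=\frac{240}{\varepsilon^2}\Big(p^2\,\mathfrak S^{|1-2/p|}\log^2\frac{200\,\mathfrak S}{\varepsilon}+\log\frac3\delta\Big).
$$

1. *If $q_i\ge\min\{1,K\sigma_i\}$ for all $i$, the sample is an $\varepsilon$-embedding with probability at least $1-\delta$.*
2. *If $q_i=\min\{1,1/n+K\sigma_i\}$, at most $5K\mathfrak S$ rows are kept with probability at least $1-\delta$.*

This contains the main theorem of Woodruff and Yasuda [WY, Theorem 1.5], with their sampling probabilities and $\alpha=1/K$. Indeed, $1+|1-2/p|$ equals $2/p$ for $p<2$ and $2-2/p$ for $p>2$. Take $\delta=1/\mathrm{poly}(n)$. If $\mathfrak S/\varepsilon\le n$, both logarithms are $O(\log n)$. Otherwise their row bound exceeds $n$ and holds trivially.

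### Previous work

**The original proof.** The argument in [WY] uses symmetrization, comparison with a Gaussian process, Dudley's tail bound, dual Sudakov minoration and a moment bootstrap. For $p<2$ it also needs interpolation and duality of covering numbers. In both ranges it needs an auxiliary embedding. This comes from Lewis weight sampling for $p<2$, and from a recursive flatten-and-sample construction for $p>2$.

**The range $p<2$.** Chen and Dereziński [CD] compare sensitivities with Lewis weights, which gives the sharper bound $\tilde O(\varepsilon^{-2}d^{1-p/2}\mathfrak S)$. That reduction is short, but it rests on the Lewis weight sampling theorem [BLM, T, CP]. Munteanu and Omlor [MO] show that this bound is tight for pure sensitivity sampling. They also obtain $\tilde O(\varepsilon^{-2}d)$ by adding leverage scores and extending the chaining argument of [WY].

Recently, Dai and Kosov [DK] gave a chaining-free proof of Lewis weight sampling for $p\le2$, with $O(\varepsilon^{-2}d\log d)$ samples. They lift the problem to spaces of homogeneous polynomials, prove a trace estimate there, and apply the Lieb–Tropp matrix inequality and symmetrization.

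**The range $p>2$.** For i.i.d. sampling, the exponent $2-2/p$ can also be read off from a majorizing-measure theorem of Guédon and Rudelson [GR], refined by Kosov [K]. Dai, Kosov and Murasko [DKM1] use generic chaining to get the incomparable bound $\tilde O_p(\varepsilon^{-p}\mathfrak S)$. Their sequel [DKM2] includes sharpness examples for the dependence on $\varepsilon$; I have not examined its upper-bound proofs.

### What is new

The contribution is the proof, not the exponents. It treats all $1\le p<\infty$ at once. It uses no nets, chaining, symmetrization, matrix concentration, Lewis weights or auxiliary embedding. Sections 2 and 3 contain the whole argument and invoke no result from the papers above.

Compared with [WY], the bound has no dependence on $n$ and does not deteriorate as $p\uparrow2$. Section 4 shows that the same argument also proves the Lewis weight sampling theorem, which [WY] and [CD] take as an input.

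The framework is the PAC-Bayesian change of measure [M], used for random matrices and tensors in [AC, O, Z]. Gaussian perturbation of threshold functions is familiar from margin bounds [LS]. Lemma 4 uses a Poisson form of Maurey's empirical method [P]. A different expansion of $|a|^p$ into bounded functions appears in [DK]. The step I believe to be new here is Lemma 3, which makes the usual smoothing error negligible.

## 2. Reduction to a statement about subspaces

**Proposition 2.** *Let $V\subseteq\mathbb R^n$ be a nonzero subspace, $r=\min\{p,2\}$ and $D\ge1$. Let $s_i,w_i>0$, with sums $S=\sum_i s_i$ and $W=\sum_iw_i\le S^2$. Put $B=\{f\in V:\sum_is_i|f_i|^p=1\}$. Suppose that*
$$
\|z\|_\infty^2\le\sum_iw_iz_i^2\qquad\text{for all }z\in V, \tag{H1}
$$
$$
\|f\|_\infty\le1\quad\text{and}\quad\sum_iw_i|f_i|^r\le D\qquad\text{for all }f\in B. \tag{H2}
$$
*For $0<\varepsilon,\delta<1$, set*
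$$
L=\log(200S/\varepsilon),\qquad K=240\,\varepsilon^{-2}\big(p^2DL^2+\log(3/\delta)\big).
$$
*If $q_i\ge\min\{1,Ks_i\}$ for all $i$, then with probability at least $1-\delta$,*
$$
\Delta(f):=\sum_i\Big(\frac{\xi_i}{q_i}-1\Big)s_i|f_i|^p\in[-\varepsilon,\varepsilon]\qquad\text{for all }f\in B.
$$

We will use one scalar tail bound. If $U_i\in[0,1]$ are independent, then $e^{U_i}\le1+2U_i$, so Markov's inequality gives
$$
\Pr\Big[\sum_iU_i>2\sum_i\mathbb EU_i+\log(1/\delta)\Big]\le\delta. \tag{1}
$$

**Proof of Theorem 1.** Part 2 is (1) with $U_i=\xi_i$, since $\sum_iq_i\le1+K\mathfrak S$.

For part 1, discard the zero rows and put
$$
s_i=\sigma_i,\qquad V=\{(\sigma_i^{-1/p}a_i^\top x)_i:x\in\mathbb R^d\},\qquad D=\mathfrak S^{|1-2/p|}.
$$
If $z\in V$ corresponds to $x$, the definition of sensitivity gives
$$
\|z\|_\infty^p\le\|Ax\|_p^p=\sum_i\sigma_i|z_i|^p. \tag{2}
$$
In particular, $\|f\|_\infty\le1$ on $B$. We now compare with $\ell_2$, as [WY] also do.

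* For $p\ge2$, take $w_i=\sigma_i$. The right side of (2) is at most $\|z\|_\infty^{p-2}\sum_iw_iz_i^2$, which gives (H1). Hölder's inequality gives $\sum_iw_if_i^2\le\mathfrak S^{1-2/p}=D$ on $B$.
* For $p<2$, take $w_i=D\sigma_i$. By Hölder's inequality, the right side of (2) is at most $\mathfrak S^{1-p/2}(\sum_i\sigma_iz_i^2)^{p/2}=(\sum_iw_iz_i^2)^{p/2}$, which gives (H1). Also $\sum_iw_i|f_i|^p=D$ on $B$.

In both cases $W\le\mathfrak S^2$. Proposition 2 and homogeneity finish the proof. ∎

## 3. Proof of Proposition 2

Note that (H2) forces $S\ge1$. Set
$$
\eta=\frac{\varepsilon}{100S},\qquad\text{so that}\qquad L=\log\frac2\eta>5.
$$

Give $\mathbb R^n$ the inner product $\langle y,z\rangle_w=\sum_iw_iy_iz_i$. Let $k_i\in V$ represent the $i$th coordinate, so that $z_i=\langle k_i,z\rangle_w$ for $z\in V$. Then (H1) says that $\|k_i\|_w\le1$.

Let $G$ be the Gaussian vector in $V$ with density proportional to $\exp(-4p^2L\|z\|_w^2)$. Each coordinate $G_i=\langle k_i,G\rangle_w$ is a centered Gaussian with variance at most $1/(8p^2L)$. Hence
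$$
\Pr\big[|G_i|>\tfrac1{2p}\big]\le2e^{-L}=\eta. \tag{3}
$$

### Step 1: a noisy layer-cake formula

**Lemma 3.** *For each $i$ there is a measurable function $h_i:\mathbb R\to[0,2]$ such that*
$$
\Big|\int_\eta^2\mathbb E\,h_i(t^{-1/p}a+G_i)\,dt-|a|^p\Big|\le4\eta\qquad\text{for all }a\in[-1,1].
$$

*Proof.* Define
$$
c_i=\mathbb E\big[(1-G_i)^{-p};\ |G_i|\le\tfrac1{2p}\big],\qquad h_i(u)=c_i^{-1}\,\mathbf 1\{|u|>1\}.
$$
For $|g|\le\frac1{2p}$ we have $e^{-1/2}\le(1-g)^{-p}\le2$. Thus $c_i\ge e^{-1/2}(1-\eta)\ge\frac12$, and $0\le h_i\le2$.

By symmetry we may assume $a\ge0$. For $|g|\le\frac1{2p}$, the inequality $|t^{-1/p}a+g|>1$ holds exactly when $t<a^p(1-g)^{-p}$. This threshold is at most $2$, so
$$
\int_0^2\mathbf 1\{|t^{-1/p}a+g|>1\}\,dt=a^p(1-g)^{-p}.
$$
Now take the expectation of the integral on the left with $g=G_i$. The event $|G_i|\le\frac1{2p}$ contributes exactly $c_ia^p$. By (3), its complement adds between $0$ and $2\eta$. Removing the range $t<\eta$ subtracts between $0$ and $\eta$. Dividing by $c_i\ge\frac12$ gives the claim. ∎

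### Step 2: one reference measure for all shifts of $G$

For probability measures $\rho\ll\pi$, write $\mathrm{KL}(\rho\|\pi)=\mathbb E_\rho\log\frac{d\rho}{d\pi}$. For bounded measurable $F$, Jensen's inequality applied to $\mathbb E_\rho\log\big(e^F/\frac{d\rho}{d\pi}\big)$ gives
$$
\mathbb E_\rho F\le\log\mathbb E_\pi e^F+\mathrm{KL}(\rho\|\pi). \tag{4}
$$
We need two divergences, both immediate from the densities. For $z,y\in V$, $a\ge0$ and $b>0$, with $0\log 0=0$,
$$
\mathrm{KL}(z+G\,\|\,y+G)=4p^2L\|z-y\|_w^2,\qquad
\mathrm{KL}\big(\mathrm{Poi}(a)\,\|\,\mathrm{Poi}(b)\big)=a\log\frac ab-a+b. \tag{5}
$$
Define
$$
\kappa(z)=\sum_iw_i\min\{z_i^2,|z_i|\}.
$$

**Lemma 4.** *There is a probability measure $\mu$ on $V$ such that, for every bounded measurable $F:V\to\mathbb R$ and every $z\in V$ with $\|z\|_\infty\le1/\eta$,*
$$
\mathbb E\,F(z+G)\le\log\int e^F d\mu+2+7p^2L\,\kappa(z).
$$

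*Proof.* For an array $N=(N_j^+,N_j^-)_{j\le n}$ of nonnegative integers, put
$$
Y(N)=\sum_j(N_j^+-N_j^-)k_j\in V.
$$
Let $y_j=z_j\mathbf 1\{|z_j|>1\}$ be the large part of $z$. Define two laws for a pair $(N,Z)$. In both, $G$ and all the $N_j^\pm$ are independent.

* Under $\pi$, $N_j^\pm$ is Poisson with mean $w_j/W$, and $Z=Y(N)+G$.
* Under $\rho$, $N_j^\pm$ is Poisson with mean $w_j\max\{\pm y_j,0\}$, and $Z=z+G$.

Let $\mu$ be the law of $Z$ under $\pi$. It does not depend on $z$ or $F$. By (4), it suffices to bound $\mathrm{KL}(\rho\|\pi)$.

The map $Pu=\sum_jw_ju_jk_j$ is the orthogonal projection onto $V$, because $\langle Pu,v\rangle_w=\langle u,v\rangle_w$ for $v\in V$. We have $\mathbb E_\rho Y(N)=Py$ and $z=Pz$. Splitting into squared bias and variance gives
$$
\mathbb E_\rho\|z-Y(N)\|_w^2=\|P(z-y)\|_w^2+\sum_jw_j|y_j|\,\|k_j\|_w^2
\le\|z-y\|_w^2+\sum_jw_j|y_j|=\kappa(z).
$$
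The divergence of the pair is that of $N$ plus the expected divergence of $Z$ given $N$. By (5), and since $W|y_j|\le S^2/\eta\le e^{3L}$,
$$
\mathrm{KL}(\rho\|\pi)\le2+\sum_jw_j|y_j|\log(W|y_j|)+4p^2L\,\kappa(z)\le2+7p^2L\,\kappa(z).\qquad\blacksquare
$$

For $p\ge2$ the Poisson variables can be omitted. One takes $\mu$ to be the law of $G$, and uses $\|z\|_w^2$ in place of $\kappa(z)$ below.

### Step 3: Markov's inequality

Let $X_i=Ks_i(\xi_i/q_i-1)$. If $q_i=1$, then $X_i=0$. Otherwise $q_i\ge Ks_i$. In both cases,
$$
\mathbb EX_i=0,\qquad|X_i|\le1,\qquad\mathbb EX_i^2\le Ks_i,\qquad\mathbb E|X_i|\le2Ks_i .
$$
Put $\theta=\varepsilon/8$. For each sign, define
$$
b_i^\pm=\pm\theta X_i-2\theta^2Ks_i,\qquad F^\pm(z)=\sum_ib_i^\pm h_i(z_i).
$$
Since $e^u\le1+u+u^2$ for $|u|\le1$, every $h\in[0,2]$ satisfies
$$
\mathbb E\,e^{\pm\theta X_ih}\le1+\theta^2h^2Ks_i\le e^{2\theta^2Ks_ih}.
$$
By independence, $\mathbb E_\xi\, e^{F^\pm(z)}\le1$ for each fixed $z$. Hence $\mathbb E_\xi\int e^{F^\pm}d\mu\le1$.

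Apply Markov's inequality to these two integrals, and apply (1) to $U_i=|X_i|$, each with failure probability $\delta/3$. With probability at least $1-\delta$,
$$
\int e^{F^+}d\mu\le\frac3\delta,\qquad\int e^{F^-}d\mu\le\frac3\delta,\qquad\sum_i|X_i|\le4KS+\log\frac3\delta\le5KS. \tag{6}
$$
Fix a sample satisfying (6). Then $\sum_i|b_i^\pm|\le6\theta KS$. The rest of the argument is deterministic.

Let $f\in B$ be arbitrary. For $\eta\le t\le2$, (H2) gives $\|t^{-1/p}f\|_\infty\le1/\eta$. Since $\min\{u^2,|u|\}\le|u|^r$, it also gives $\kappa(t^{-1/p}f)\le Dt^{-r/p}\le2D/t$. Therefore
$$
\int_\eta^2\kappa(t^{-1/p}f)\,dt\le2DL. \tag{7}
$$
Apply Lemma 3 in each coordinate, and then Lemma 4 for each $t$:
$$
\begin{aligned}
\pm\theta K\Delta(f)-2\theta^2K
&=\sum_ib_i^\pm|f_i|^p\\
&\le\int_\eta^2\mathbb E_G\,F^\pm(t^{-1/p}f+G)\,dt+4\eta\sum_i|b_i^\pm|\\
&\le2\log\frac3\delta+4+14p^2DL^2+24\,\eta\,\theta KS .
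\end{aligned}
$$
The first three terms in the last line sum to at most $15\big(p^2DL^2+\log(3/\delta)\big)=\varepsilon^2K/16$. Dividing by $\theta K$ gives
$$
|\Delta(f)|\le2\theta+\frac{\varepsilon^2}{16\theta}+24\eta S=\frac\varepsilon4+\frac\varepsilon2+\frac{24\varepsilon}{100}<\varepsilon .
$$
This proves Proposition 2, and with it Theorem 1. ∎

## 4. By-products

Nothing in this section is needed for Theorem 1.

### One logarithm suffices for fixed $p\notin\{1,2\}$

For $p>2$, the integral in (7) is at most $D\int_0^2t^{-2/p}dt\le\frac{2p}{p-2}D$. For $1<p<2$, the substitution $t=|a|^pu$ gives
$$
\int_0^\infty\min\{t^{-2/p}a^2,\ t^{-1/p}|a|\}\,dt=\Big(\frac p{p-1}+\frac p{2-p}\Big)|a|^p .
$$
In both cases (7) holds with $C_pD$ on the right. So Proposition 2 holds with
$$
K=C_p'\,\varepsilon^{-2}\big(DL+\log(3/\delta)\big),
$$
and the squared logarithm in Theorem 1 becomes a single logarithm.

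### Lewis weight sampling

Let $A$ have rank $d$ and no zero rows. Lewis's theorem [L] (see also [CP]) provides weights $\ell_i>0$ with $\sum_i\ell_i=d$ such that
$$
\|u\|_\infty^2\le\sum_i\ell_iu_i^2\qquad\text{whenever }u=(\ell_i^{-1/p}a_i^\top x)_i . \tag{8}
$$
Let $V$ be the space of these vectors $u$, and let $w_i=\ell_i$. Then (8) is (H1). We can arrange (H2) with $D=1$.

* For $p\le2$, take $s_i=\ell_i$. On $B$, (8) gives $\|f\|_\infty^2\le\|f\|_\infty^{2-p}$, so $\|f\|_\infty\le1$.
* For $p>2$, take $s_i=d^{p/2-1}\ell_i$. On $B$, Hölder's inequality gives $\sum_i\ell_if_i^2\le1$, and then (8) gives $\|f\|_\infty\le1$.

In both cases $W=d\le S$. Thus sampling by Lewis weights gives an $\varepsilon$-embedding, with constant probability, using
$$
O\big(p^2\varepsilon^{-2}d^{\max\{1,p/2\}}L^2\big)\text{ rows},\qquad L=\log\big(200\,d^{\max\{1,p/2\}}/\varepsilon\big).
$$
For fixed $1<p<2$, the previous subsection improves this to $O_p(\varepsilon^{-2}d\log(2d/\varepsilon))$. For fixed $p$ and $\varepsilon$, this recovers the order $d\log d$ of [DK], which removed a factor $(\log\log d)^2$ from Talagrand's bound [T]. The result of [DK] is sharper in its dependence on $p$ and $\varepsilon$.
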